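\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,slashed}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Dir}{\slashed D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\len}{\operatorname{len}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wN}{\widetilde N}

\begin{document}

\title{Dirac-harmonic maps with vanishing index from min-max theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

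\begin{abstract}
We show that every homotopy class of maps from a closed spin surface of genus $g\geq1$ to a closed, oriented, non-flat surface $N$ of positive genus contains Dirac-harmonic maps with non-zero spinor, although the index vanishes. If the degree is zero, or if $N$ satisfies a mild condition implied by non-positive curvature, then coupled solutions exist precisely when $|\deg(f)\chi(N)|\leq g-1$. The metrics and the spin structure are prescribed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Dirac-harmonic maps}
Let $M$ be a closed Riemannian spin manifold and $(N,h)$ a closed Riemannian manifold. A map $f:M\to N$ and a section $\Phi$ of $\Sigma M\otimes_\R f^*TN$ form a \emph{Dirac-harmonic map} \cite{CJLW} if they are stationary for $\frac12\int_M(|df|^2+\langle\Phi,\Dir^f\Phi\rangle)$. With $\tau(f)=\operatorname{tr}\nabla df$, this means
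\begin{equation}\label{eq:dh}
\Dir^f\Phi=0,\qquad \tau(f)=\tfrac12V_\Phi,\qquad
h(V_\Phi,Y):=\sum_j\langle e_j\cdot R^N_{Y,df(e_j)}\Phi,\Phi\rangle .
\end{equation}
The solution is \emph{uncoupled} if $f$ is harmonic, and \emph{coupled} otherwise.

\subsection{The index hypothesis}
Ammann and Ginoux \cite[Thm.~1.2]{AG} proved that if the index $\alpha(M,[f])$ is non-zero, then each harmonic map in $[f]$ carries a linear space of solutions $\Phi$ of \eqref{eq:dh}. The space has real dimension $4$ when $M$ is a surface.

For maps between oriented surfaces the index always vanishes \cite[Prop.~10.1]{AG}, and harmonic maps no longer suffice. For instance, a null-homotopic harmonic map to a hyperbolic surface is constant, so it carries no spinor unless $M$ has harmonic spinors. The aim of this article is to remove the index hypothesis for maps between surfaces, by letting the map be non-harmonic.

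\subsection{Main results}
All surfaces are connected, oriented and equipped with a smooth Riemannian metric. We write $g$ for the genus of $M$ and $K$ for the Gauss curvature of $N$.

\begin{theorem}\label{t:main}
Let $M$ be a closed spin surface with $g\geq1$ and let $N$ be a closed non-flat surface of positive genus. Then every homotopy class of maps $M\to N$ contains a non-constant map $f$ for which the solutions $\Phi$ of \eqref{eq:dh} contain a linear space of real dimension $4$ or a submanifold of real dimension $6$.
\end{theorem}

None of the hypotheses can be dropped. By Lemma~\ref{l:kernel}, $\ker\Dir^f=0$ for all $f$ if $g=0$, and also if $N$ is flat and $M$ has no harmonic spinors. By Corollary~\ref{c:reduction} and \cite{EW}, there is no Dirac-harmonic map of degree one from a torus to a sphere.

\begin{definition}
A \emph{cap} in $N$ is an embedded closed disc whose boundary is a smooth geodesic along which $K$ vanishes identically.
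\end{definition}

A cap has total curvature $2\pi$. Thus there are no caps if $K\leq0$, nor if the zero set of $K$ contains no closed geodesic.

\begin{theorem}\label{t:coupled}
Let $M$ be a closed spin surface, $N$ a closed surface of positive genus and $[f]$ a homotopy class of maps $M\to N$. Assume that $\deg f=0$ or that $N$ has no cap. Then $[f]$ contains a coupled Dirac-harmonic map if and only if
\begin{equation}\label{eq:criterion}
K\not\equiv0\qquad\text{and}\qquad|\deg(f)\,\chi(N)|\leq g-1 .
\end{equation}
In this case $[f]$ contains coupled solutions of arbitrarily large energy $E(f)=\frac12\int_M|df|^2$, and each of these maps carries a $6$-dimensional family of spinors.
\end{theorem}

The necessity of \eqref{eq:criterion} is due to Yang \cite{Y}, and the case $g=1$ to Jost and Zhu \cite{JZ1,JZ2}. The new part is existence for all $g\geq2$. For $g\geq 2$ we do not decide whether \eqref{eq:criterion} is also sufficient when $N$ is a sphere, or when $\deg f\neq0$ and $N$ has a cap. Targets of higher dimension are treated only in the special situation of Section~\ref{s:examples}.

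Section~\ref{s:known} compares the theorems with earlier work. Section~\ref{s:prelim} reduces \eqref{eq:dh} to an equation for $f$ and a harmonic $1$-form $\om$, together with a condition in the Jacobian of $M$. This condition is variational as long as $\om$ stays near a given complex line. After preparations in Sections~\ref{s:curves} and~\ref{s:var}, we solve a modified problem by a saddle point argument in Section~\ref{s:minmax}. Section~\ref{s:multiplier} shows that at high energy the solutions do not see the modification. The proofs are completed in Section~\ref{s:proofs}.

\section{Previously known results}\label{s:known}

\subsection{Uncoupled solutions}
If $\deg(f)\chi(N)\neq0$, the Riemann--Roch formula provides spinors along every harmonic map between surfaces \cite{CJSZ2}. Jost, Sun and Zhu \cite{JSZ} replace the index by another invariant for certain K\"ahler targets. Ammann \cite{A} showed that a solution is uncoupled whenever the dimension of the kernel is locally minimal, and asked whether coupled solutions on closed manifolds exist at all.

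\subsection{Coupled solutions}
B\'ek\'esi \cite{B} answered this question with examples on products with a circle, based on the Dirac-geodesics of \cite{CJSZ1}. Independently, Jost and Zhu \cite{JZ1} constructed coupled solutions on tori. In \cite{JZ2} they proved that \eqref{eq:criterion} is necessary and sufficient for $g=1$ and every closed target surface. We know of no earlier existence theorem for coupled solutions on closed surfaces of genus at least two.

The approach of \cite{JZ2} is to prescribe the harmonic part of the pull-back connection, minimize the energy, and realize the Lagrange multiplier by a spinor. We use the same period map and the same identification of the multiplier. On a torus, a non-trivial kernel occurs at a single point of the Jacobian, and there every multiplier comes from a spinor. For $g\geq2$ it occurs along a subvariety of complex dimension $g-1-|\deg(f)\chi(N)|$, and the multiplier has to be conormal to it. One can therefore no longer prescribe an arbitrary point and minimize. The arguments of \cite{JZ2} that exclude harmonic minimizers are also specific to tori.

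Our other tools have classical sources: the perturbed energy of Sacks and Uhlenbeck \cite{SU}, the saddle point theorem of Rabinowitz \cite{R}, index bounds in the spirit of \cite{LS,MN}, and Ma\~n\'e's critical value and Mather's crossing argument, for which see \cite{CI}.

\section{Notation and preliminaries}\label{s:prelim}

\subsection{Conventions}
Let $J$ be the rotation by $\pi/2$ on $N$ and $\Omega=K\,dA$, so that $R^N_{X,Y}=-\Omega(X,Y)J$. With $J$ and the pull-back connection, $f^*TN$ is a holomorphic line bundle $L_f$ of degree
\[
d:=\deg(f)\chi(N).
\]
The spin structure is a holomorphic square root $S$ of the canonical bundle of $M$. Let $\cH\cong\R^{2g}$ be the space of real harmonic $1$-forms, with $L^2$-product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Each $\om\in\cH$ is the real part of the holomorphic form $\sigma_\om=\om+i{*\om}$.

\subsection{The reduced equation}
The next lemma is essentially known, see \cite{Y,CJSZ2,JZ2}. It leads to the equation
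\begin{equation}\label{eq:mag}
\tau(f)=K\,J\,df(\om^\sharp).
\end{equation}

\begin{lemma}\label{l:kernel}
The elements $\Phi$ of $\ker\Dir^f$ correspond to quadruples $\psi_1,\psi_2\in H^0(S\otimes L_f)$, $\psi_1',\psi_2'\in H^0(S\otimes L_f^{-1})$. For a universal constant $c\neq0$,
\[
\tfrac12V_\Phi=K\,J\,df(\om^\sharp),\qquad\text{where }\ \sigma_\om=c\,(\psi_1\psi_1'-\psi_2\psi_2').
\]
\end{lemma}

\begin{proof}
We have $\Sigma M\otimes_\R f^*TN=(S\oplus\bar S)\otimes_\C(L_f\oplus\bar L_f)$, and $J$ acts by $i$ on $L_f$ and by $-i$ on $\bar L_f\cong L_f^{-1}$. On the four summands, $\Dir^f$ is a multiple of $\bar\partial$ or of its conjugate \cite{H}. So the kernel consists of the spinors $(\psi_1+\bar\psi_1')\oplus(\psi_2'+\bar\psi_2)$.

Define $\om$ by $2\om(X)=\langle X\cdot J\Phi,\Phi\rangle$. Then $h(V_\Phi,Y)=-2\Omega(Y,df(\om^\sharp))$, which is the first formula. Clifford multiplication exchanges $S$ and $\bar S$, and $\langle X\cdot\psi,\bar\psi'\rangle$ is a fixed non-zero multiple of $(\psi\psi')(X)$. This gives the second formula.
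\end{proof}

\begin{corollary}\label{c:reduction}
\begin{enumerate}
\item[(i)] A coupled solution can only exist if \eqref{eq:criterion} holds.
\item[(ii)] Let $f$ solve \eqref{eq:mag} with $\om\in\cH$. Suppose that $S\otimes L_f\cong\cO(D)$ for an effective divisor $D$ on which $\sigma_\om$ vanishes. Then the solutions $\Phi$ of \eqref{eq:dh} contain a copy of $\mathrm{SL}_2(\C)$ if $\om\neq0$, and a linear space of real dimension $4$ if $\om=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $V_\Phi\not\equiv0$, then $K\not\equiv0$ and both bundles $S\otimes L_f^{\pm1}$ have non-zero sections. Their degrees are $g-1\pm d$, which proves (i). For (ii), let $\psi$ be a section with divisor $D$. Then $\psi'=\sigma_\om/(c\psi)$ is holomorphic, and we take $\psi_j=a_j\psi$, $\psi_j'=b_j\psi'$. If $\om\neq0$ we impose $a_1b_1-a_2b_2=1$.
\end{proof}

\subsection{Periods}
For $p\in\cH$ let $\cL(p)$ be the trivial line bundle with holomorphic structure $\bar\partial-ip^{0,1}$. The homomorphism $\cL:\cH\to\operatorname{Pic}^0(M)$ is onto, and its kernel is a lattice $\Lambda$.

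Fix a smooth map $f_0$. For a homotopy $F$ from $f_0$ to $f$, consider the $1$-form
\[
a_F=\int_0^1\Omega(\partial_sF,dF(\cdot))\,ds
\]
on $M$, and let $P(f)\in\cH$ be its harmonic part. Lemma~\ref{l:period} will show that $P(f)$ does not depend on $F$. Parallel transport along the homotopy turns $\nabla^f$ into $\nabla^{f_0}-ia_F$. Hence
\begin{equation}\label{eq:Lf}
L_f\cong L_{f_0}\otimes\cL(P(f)).
\end{equation}

We use the following description of the differential of the Abel--Jacobi map \cite[Ch.~IV, \S1]{ACGH}. Let $D_t$ be a smooth curve of effective divisors, and let $p_t$ be a smooth curve in $\cH$ with $\cO(D_t)\cong S\otimes L_{f_0}\otimes\cL(p_t)$. For fixed $D_0$, the possible velocities $\dot p_0$ form a complex subspace. Its annihilator under the pairing $\int_M\dot p_0\wedge\sigma$ consists of the holomorphic forms $\sigma$ vanishing on $D_0$. Since $(\dot p_0,\om)=\operatorname{Im}\int_M\dot p_0\wedge\sigma_\om$, we get
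\begin{equation}\label{eq:AJ}
(\dot p_0,\om)=0\text{ for all such curves}\quad\Longleftrightarrow\quad\sigma_\om\text{ vanishes on }D_0 .
\end{equation}

Assume $|d|\leq g-1$. By Bertini's theorem we can fix $\om_0\in\cH\setminus\{0\}$ such that $\sigma_{\om_0}$ has only simple zeros.

\begin{lemma}\label{l:potential}
On an open set $\mathcal U\subset\cH$ containing the line $\om_0+\R\,{*\om_0}$ there is a smooth function $H_0$ with the following property. For each $\om\in\mathcal U$, the form $\sigma_\om$ vanishes on an effective divisor $D(\om)$ with
\[
\cO(D(\om))\cong S\otimes L_{f_0}\otimes\cL(\nabla H_0(\om)).
\]
\end{lemma}

\begin{proof}
Let $\mathcal U$ consist of those $\om\neq0$ for which $[\sigma_\om]$ lies in a small ball around $[\sigma_{\om_0}]$ in the projective space of holomorphic forms. The $2g-2$ zeros of $\sigma_\om$ are smooth functions on this ball. Let $D(\om)$ be the sum of the first $g-1+d$ of them. As the ball is simply connected, there is a smooth $q:\mathcal U\to\cH$ with $\cO(D(\om))\cong S\otimes L_{f_0}\otimes\cL(q(\om))$. By \eqref{eq:AJ}, the image of $dq_\om$ is orthogonal to $\om$. Thus $H_0(\om)=(\om,q(\om))$ has gradient $q$.
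\end{proof}

\subsection{Admissible targets}
Caps will be cut out of the target, so we need a version with boundary. The main case is $N_0=N$.

\begin{definition}
Let $N$ be a closed surface of positive genus. A compact connected subsurface $N_0\subset N$ is \emph{admissible} if it is not flat, it contains no cap, and each of its boundary components is a non-contractible closed geodesic of $N$ along which $K=0$.
\end{definition}

\begin{theorem}\label{t:core}
Let $N_0$ be admissible and let $f_0:M\to N_0$ satisfy $|d|\leq g-1$. Then there are non-harmonic maps $f_k:M\to N_0$, homotopic to $f_0$ in $N_0$, which satisfy the hypotheses of Corollary~\ref{c:reduction}\,(ii), and $E(f_k)\to\infty$.
\end{theorem}

Sections~\ref{s:curves} to~\ref{s:multiplier} prove this theorem. There, all maps and homotopies take values in $N_0$ unless stated otherwise.

\section{Extremal curves}\label{s:curves}

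Identify the universal cover $\wN$ conformally with $\C$ or with the upper half-plane. Then $h$ is a bounded conformal multiple of the flat or hyperbolic metric $h_0$. Let $X$ be the $h$-unit vector field pointing in the direction of the real axis, and define $\beta$ by $\nabla X=-\beta\otimes JX$. The form $\beta$ is bounded and $d\beta=\Omega$. Along a geodesic, $\int\beta$ is the Euclidean turning angle of the tangent vector.

Let $\wN_0\subset\wN$ be a component of the preimage of $N_0$. It is simply connected and locally convex, and lifts will be taken in $\wN_0$. Put
\[
\kappa=\sup\Big\{\frac1{\len(c)}\int_c\beta\ \Big|\ c\text{ a closed curve in }\wN_0\Big\},\qquad
A(c)=\kappa\len(c)-\int_c\beta .
\]
We have $0<\kappa<\infty$, because $N_0$ is not flat and $\beta$ is bounded. The action $A$ is non-negative on closed curves.

For a compact piecewise $C^1$ curve $c$ in $N_0$ with lift $\tilde c$, define the \emph{defect} and the \emph{rotation} by
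\[
\delta(c)=A(\tilde c)-\inf_{c'}A(c')\in[0,\infty),\qquad Q(c)=\sup_{\tilde c}\int_{\tilde c}\beta .
\]
Here $c'$ runs through the curves in $\wN_0$ with the same endpoints as $\tilde c$. Deck transformations change $\beta$ by exact forms, so $\delta$ does not depend on the lift. Under concatenation, $\delta$ is superadditive and $Q$ is subadditive. Both are continuous under piecewise $C^1$-convergence, and $|Q|\leq C\len$.

A unit speed curve of zero defect in the interior of $N_0$ solves
\begin{equation}\label{eq:ode}
\kappa\,\nabla_t\dot\gamma=K\,J\dot\gamma .
\end{equation}
Let $\cE$ be the set of unit speed solutions $\gamma:\R\to N_0$ of \eqref{eq:ode} that have zero defect on every compact interval. It is compact in $C^1_{\rm loc}$. Let $\cE_0$ be the closed subset of those $\gamma$ with $K\circ\gamma\equiv0$. Its elements are geodesics.

\begin{lemma}\label{l:corner}
A curve consisting of two regular arcs that meet with different unit tangents has positive defect. Moreover, for every $\ep>0$ there is $r>0$ such that, on any lift $\gamma$ of a curve in $\cE$, the vectors $\dot\gamma(s)$ and $\dot\gamma(t)$ are $\ep$-close whenever $\gamma(s)$ and $\gamma(t)$ are $r$-close.
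\end{lemma}

\begin{proof}
Cutting the corner at scale $\eta$ saves length of order $\eta$ and changes $\int\beta$ by $O(\eta^2)$. This proves the first statement.

Let $s<t$, with $\gamma(s)$ and $\gamma(t)$ at distance at most $r$. Closing up $\gamma|_{[s,t]}$ shows that $A(\gamma|_{[s,t]})\geq-Cr$. So if we replace this piece of $\gamma|_{[s-1,t+1]}$ by a short segment, we get a curve of defect $O(r)$. If the second statement failed, a limit of such curves would have a corner and zero defect.
\end{proof}

The absence of caps is used only in the next proposition.

\begin{proposition}\label{p:rotation}
There is $C_0>0$ such that $Q(\gamma|_{[0,T]})\leq\frac14\kappa T+C_0$ for all $\gamma\in\cE_0$ and $T\geq0$.
\end{proposition}

\begin{proof}
Throughout, $\gamma$ denotes a lift of a curve in $\cE_0$.

\smallskip\noindent{\bf Claim 1}: \emph{$\gamma$ is injective.}

Otherwise $\gamma$ is periodic by Lemma~\ref{l:corner}. Comparison with a constant curve shows that a period has action $0$. Suppose its projection to $N_0$ passed through a point with two different tangent vectors. Then two lifts would concatenate to a closed curve of action $0$ with a corner, and cutting the corner would make the action negative. So the projection runs along a simple closed geodesic. This geodesic is contractible in $N_0$, since $\pi_1(N_0)$ is torsion-free. Hence it bounds a cap in $N_0$, a contradiction.

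\smallskip\noindent{\bf Claim 2}: \emph{For fixed $r$, the time spent by $\gamma|_{[0,T]}$ in a ball of radius $r$ centred in $\wN_0$ is $o(T)$, uniformly in $\gamma$ and in the centre.}

Suppose not. By deck transformations we may keep the centres in a compact set. The normalized occupation measures of $\dot\gamma|_{[0,T]}$ then subconverge vaguely to a non-zero finite measure on the unit tangent bundle of $\wN$. It is invariant under the geodesic flow and supported on lifts of curves in $\cE_0$. By Poincar\'e recurrence, one such lift satisfies $\dot\gamma(t_j)\to\dot\gamma(0)$ for some $t_j\to\infty$.

Take a short segment orthogonal to $\gamma$ at $\gamma(0)$. By Lemma~\ref{l:corner}, $\gamma$ always crosses it in the same direction. Let $t'>0$ be the first return time. The arc $\gamma|_{[0,t']}$ and a piece of the segment form a Jordan curve. As in the Poincar\'e--Bendixson theorem, $\gamma((-\infty,0))$ and $\gamma((t',\infty))$ lie in different components of its complement. This contradicts $\gamma(t_j-1)\to\gamma(-1)$.

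\smallskip
We conclude with Hopf's secant argument. By Claim~1, the direction of $\gamma(t)-\gamma(s)\in\C$ is continuous on the triangle $0\leq s\leq t\leq T$, with the tangent direction on the diagonal. Hence $\int_{\gamma|_{[0,T]}}\beta$ is the sum of the increments of $\arg(\gamma(t)-\gamma(0))$ and of $\arg(\gamma(T)-\gamma(t))$.

Each increment differs by at most $\pi$ from that of the $h_0$-polar angle around the corresponding endpoint $y$. Indeed, in the half-plane this angle is $\arg\frac{z-y}{z-\bar y}$. On a time interval of length one, the polar angle changes by at most $C$, because geodesics have bounded $h_0$-curvature. It changes by at most $C/r$ if the arc avoids the ball of radius $r$ around $y$. Claim~2 now gives $|\int_{\gamma|_{[0,T]}}\beta|\leq CT/r+o(T)$ uniformly in $\gamma$. Choose $r$ large.
\end{proof}

\section{Variational formulas and energy estimates}\label{s:var}

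For $\om\in\cH$ the flow $\varphi_t$ of $\om^\sharp$ preserves the volume of $M$. For a map $f$, a point $x\in M$ and $\lambda>0$, let $c_{x,\lambda}$ be the curve $t\mapsto f(\varphi_t(x))$, $t\in[0,\lambda]$.

\begin{lemma}\label{l:period}
$P(f)$ does not depend on the homotopy. With a constant $C$ independent of $f$, $\om$ and $\lambda$,
\begin{align}
(P(f),\om)+\frac1\lambda\int_M\delta(c_{x,\lambda})\,dx&\leq\kappa\int_M|df(\om^\sharp)|+C\|\om\|,\label{eq:Pa}\\
(P(f),\om)&\leq\frac1\lambda\int_MQ(c_{x,\lambda})\,dx+C\|\om\|.\label{eq:Pb}
\end{align}
\end{lemma}

\begin{proof}
Fix a homotopy $F$ and let $T=n\lambda$ with $n\in\mathbb N$. Lift the rectangle $(s,t)\mapsto F(s,\varphi_t(x))$, $(s,t)\in[0,1]\times[0,T]$. Its boundary consists of a lift $c$ of $c_{x,T}$ and a curve $c'$ formed by the other three sides. We have $\len(c')\leq C\|\om\|T+C_F$, where $C$ does not depend on $F$. By Stokes' theorem,
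\[
\mathcal A(x):=\int_0^Ta_F(\om^\sharp)(\varphi_t(x))\,dt=\int_c\beta+\int_{c'}\beta .
\]
Every competitor of $c$ forms a closed curve with $c'$, so its action is at least $-A(c')$. Therefore
\[
\delta(c_{x,T})\leq\kappa\len(c)+\kappa\len(c')-\mathcal A(x),\qquad\mathcal A(x)\leq Q(c_{x,T})+C\len(c').
\]
Split $c_{x,T}$ into $n$ pieces and integrate over $x$. Since the flow preserves the volume, $\int_M\mathcal A=T\,(P(f),\om)$. Dividing by $T$ and letting $n\to\infty$ proves both inequalities.

If $F$ is a loop at $f_0$, then \eqref{eq:Pa} bounds the periods of all iterates of $F$. So the period of $F$ is zero, which proves the first statement.
\end{proof}

In particular $\|P(f)\|\leq C(1+\sqrt{E(f)})$. The definition of $P$ gives
\[
(dP_f(v),\om)=\int_M\Omega(v,df(\om^\sharp)).
\]
So \eqref{eq:mag} is the Euler--Lagrange equation of $E-(\om,P)$. At a solution, the second variation is
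\begin{equation}\label{eq:hess}
\int_M|\nabla v|^2-\sum_jh(R^N_{v,df(e_j)}df(e_j),v)-(\nabla_v\Omega)(v,df(\om^\sharp))-\Omega(v,\nabla_{\om^\sharp}v).
\end{equation}
We only evaluate it on \emph{test sections}, by which we mean smooth sections with compact support in $f^{-1}(\operatorname{int}N_0)$.

For $k\geq1$ put $I_k=E-k(\om_0,P)$, and let $\iota_k$ be its infimum over the homotopy class.

\begin{lemma}\label{l:upper}
$\limsup_{k\to\infty}k^{-2}\iota_k\leq-\frac12\kappa^2\|\om_0\|^2$.
\end{lemma}

\begin{proof}
Choose a smooth closed unit speed curve $c$ in $\wN_0$ with $\int_c\beta\geq(\kappa-\ep)\len(c)$. Let $c_s$, $s\in[0,1]$, be a smooth homotopy from a constant curve $c_0$ to $c_1=c$. Next choose a closed disc $U\subset M$ and a function $\eta\in C_c^\infty(\operatorname{int}U,[0,1])$ such that $\{\eta\neq1\}\subset M$ has volume at most $\ep'$. Write $\om_0=d\phi$ on $U$.

Let $f_1$ be a map in the class that equals the projection of $c_0$ on $U$. Define $f$ by replacing $f_1$ on $U$ with the projection of $\tilde f(x)=c_{\eta(x)}(k\kappa\phi(x))$. Then
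\[
E(f)\leq\tfrac12k^2\kappa^2\|\om_0\|^2+O(\ep'k^2)+O(1).
\]
Since $\om_0^\sharp$ is divergence-free, $(P(f)-P(f_1),\om_0)=\int_U\beta(d\tilde f(\om_0^\sharp))$. On $\{\eta=1\}$ the integrand is $k\kappa|\om_0|^2\,\beta(\dot c)(k\kappa\phi)$. As $d\phi\neq0$ almost everywhere, the last factor converges weakly to its mean value, which is at least $\kappa-\ep$. Hence
\[
(P(f),\om_0)\geq k\kappa(\kappa-\ep)\|\om_0\|^2-O(\ep'k)-o(k).
\]
Let $k\to\infty$, then $\ep'\to0$, then $\ep\to0$.
\end{proof}

From now on $\varphi_t$ is the flow of $\om_0^\sharp$. Away from the zeros of $\om_0$, let $(e_1,e_2)$ be the positive orthonormal frame with $\om_0^\sharp=|\om_0|e_1$.

\begin{corollary}\label{c:almost}
Let $I_k(f_k)\leq\iota_k+o(k^2)$, and put
\[
w_k=|df_k(e_2)|^2+\big(|df_k(e_1)|-k\kappa|\om_0|\big)^2 .
\]
Then $E(f_k)=\frac12\kappa^2\|\om_0\|^2k^2+o(k^2)$ and $\int_Mw_k=o(k^2)$. For each fixed $R>0$, the curves $c_{x,R/k}$ associated with $f_k$ satisfy
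\[
\int_M\delta(c_{x,R/k})\,dx\to0,\qquad\liminf_{k\to\infty}\int_MQ(c_{x,R/k})\,dx\geq R\kappa^2\|\om_0\|^2 .
\]
\end{corollary}

\begin{proof}
By \eqref{eq:Pa} with $\lambda=R/k$,
\[
I_k(f_k)\geq\frac12\int_Mw_k+\frac{k^2}R\int_M\delta(c_{x,R/k})\,dx-\frac12\kappa^2\|\om_0\|^2k^2-Ck .
\]
Together with Lemma~\ref{l:upper} this gives the statements on $w_k$ and $\delta$, and hence the one on $E$. It follows that $(P(f_k),\om_0)=\kappa^2\|\om_0\|^2k+o(k)$. Now apply \eqref{eq:Pb}.
\end{proof}

\section{The min-max construction}\label{s:minmax}

Let $H\in C_c^\infty(\cH)$ and $r_0>0$ be arbitrary for now, and put $\rho(\zeta)=(\|\zeta\|-r_0)_+^3$ for $\zeta\in\cH$. Note that $(\zeta,\nabla\rho(\zeta))-\rho(\zeta)\geq2\rho(\zeta)$.

\begin{proposition}\label{p:minmax}
There is a constant $C$ such that for each $k\geq1$ there exist a smooth map $f_k$ homotopic to $f_0$ and a form $\om_k=\om_0+\zeta_k\in\cH$ with the following properties.
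\begin{enumerate}
\item[(i)] $f_k$ solves \eqref{eq:mag} with $\om=k\om_k$.
\item[(ii)] $P(f_k)\in\nabla H(\om_k)-k\nabla\rho(\zeta_k)+\Lambda$.
\item[(iii)] $I_k(f_k)+2k^2\rho(\zeta_k)\leq\iota_k+Ck$.
\item[(iv)] The form \eqref{eq:hess} is not negative definite on any space of test sections of dimension $2g+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The space of maps.} Let $Y$ be $N_0$ with a flat half-cylinder attached to each boundary component. In Fermi coordinates, $h=ds^2+b(s,\theta)^2d\theta^2$ with $b=1+O(s^3)$, because the boundary is a geodesic along which $K=0$. So $Y$ has a $C^2$ metric, and $\Omega$ extends by zero to a Lipschitz form on $Y$.

For $\alpha>1$, let $X$ be the product of $\cH$ with the component of $f_0$ in $W^{1,2\alpha}(M,Y)$. A proper embedding of $Y$ into a Euclidean space makes $X$ a complete Finsler manifold. Let $X_0\subset X$ be the closed subset where the map takes values in $N_0$. The retraction $\pi:Y\to N_0$, given by $(s,\theta)\mapsto(\min(s,0),\theta)$ near the ends, induces a continuous retraction $X\to X_0$. We have $|d(\pi\circ f)|\leq|df|$. The period map extends to a $C^1$ function with the same derivative formula, and $P(\pi\circ f)=P(f)$. If $N_0=N$, then simply $Y=N$ and $X_0=X$.

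\smallskip\emph{The functional.} Choose a smooth map $f_*$ into $N_0$ with $I_k(f_*)\leq\iota_k+1$. Let $\ell\in\Lambda$ be a lattice point closest to $P(f_*)$. Put $E_\alpha(f)=\frac12\int_M((1+|df|^2)^\alpha-1)$ and $I_k^\alpha=E_\alpha-k(\om_0,P)$. Take $\alpha$ so close to $1$ that $I_k^\alpha(f_*)\leq\iota_k+2$ and Lemma~\ref{l:compact} applies. By Lemma~\ref{l:period} and density of smooth maps,
\begin{equation}\label{eq:coercive}
I_k^\alpha\geq\iota_k,\qquad I_k^\alpha\geq\tfrac12E_\alpha-Ck^2 .
\end{equation}
Define a $C^1$ functional on $X$ by
\[
G(f,\zeta)=I_k^\alpha(f)-k(\zeta,P(f)-\ell)+kH(\om_0+\zeta)-k^2\rho(\zeta).
\]
Its $\zeta$-gradient is $\partial_\zeta G=k(\ell-P(f)+\nabla H(\om_0+\zeta)-k\nabla\rho(\zeta))$. Therefore
\begin{equation}\label{eq:identity}
G-(\zeta,\partial_\zeta G)\geq I_k^\alpha(f)+2k^2\rho(\zeta)-Ck .
\end{equation}
Here and below, $C$ is independent of $k$ and $\alpha$.

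We have $G(\cdot,0)\geq\iota_k+kH(\om_0)$. Since $\|P(f_*)-\ell\|\leq C$ and $\rho$ grows cubically, $G(f_*,\zeta)\leq\iota_k+Ck$ for all $\zeta$, and $G(f_*,\zeta)\to-\infty$ as $\|\zeta\|\to\infty$. Choose a closed ball $B\subset\cH$ around $0$ with $G(f_*,\cdot)<\iota_k+kH(\om_0)$ on $\partial B$.

Let $\Gamma$ be the set of continuous maps $\vartheta:B\to X$ with $\vartheta(\zeta)=(f_*,\zeta)$ on $\partial B$. By Brouwer's theorem each of them meets $\{\zeta=0\}$. So
\[
\max_{\partial B}G(f_*,\cdot)<m:=\inf_{\vartheta\in\Gamma}\max_BG\circ\vartheta\leq\iota_k+Ck .
\]
The retraction does not increase $G$, so there are minimizing sequences in $\Gamma$ with values in $X_0$. Let $\mathcal C$ be the set of critical points of $G$ in $X_0$ at level $m$.

\smallskip\noindent{\bf Claim A}: \emph{The set $\mathcal C$ is compact. If $\vartheta_j:B\to X_0$ is a minimizing sequence, then along a subsequence $\vartheta_j(y_j)$ converges to a point of $\mathcal C$ for suitable $y_j\in B$.}

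By the min-max principle \cite[Thm.~3.2]{G}, there are $z_j=(u_j,\xi_j)\in X$ with $G(z_j)\to m$, $\|dG(z_j)\|\to0$ and $\operatorname{dist}(z_j,\vartheta_j(B))\to0$. It suffices to show that any sequence with the first two properties and with $\operatorname{dist}(z_j,X_0)\to0$ subconverges.

By \eqref{eq:coercive} and \eqref{eq:identity}, $E_\alpha(u_j)$ and $\xi_j$ are bounded. The maps take values in a fixed compact set. So we may assume that $\xi_j$ converges, and that $u_j\to u$ uniformly and weakly in $W^{1,2\alpha}$. Apply $dG(z_j)$ to the tangential part $v_j$ of $u_j-u$. The contribution of $P$ is $O(\|v_j\|_\infty\|du_j\|_{L^1})$, hence $dE_\alpha(u_j)(v_j)\to0$. Strong convergence now follows from the convexity of the integrand in $du$, as for $E_\alpha$ alone \cite[Sec.~2]{SU}. This proves Claim~A.

\smallskip
The metric of $Y$, its first derivatives and $\Omega$ agree along $N_0$ with those of $N$. So the maps in $\mathcal C$ solve the perturbed equation in $N$, and they are smooth by Lemma~\ref{l:compact}.

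\smallskip\noindent{\bf Claim B}: \emph{At some $(f,\zeta)\in\mathcal C$, the second variation of $G(\cdot,\zeta)$ is not negative definite on any space of test sections of dimension $2g+1$.}

Suppose the contrary. At each point of $\mathcal C$ take the chart given by the exponential map of a smooth metric on $Y$ that extends $h|_{N_0}$. Near this point, $G$ is uniformly concave along a fixed space $V$ of test sections of dimension $2g+1$, and small translations along $V$ preserve $X_0$. By compactness we get finitely many such charts, with spaces $V_i$ and continuous functions $\phi_i\geq0$ supported in them, such that $\sum_i\phi_i>0$ on $\mathcal C$. We take the $\phi_i$ small, and zero on the prescribed boundary values.

Let $\vartheta\in\Gamma$ take values in $X_0$ and let $\ep>0$. On the compact set $\vartheta^{-1}(\operatorname{supp}\phi_i)$, the gradient of $G$ along $V_i$ defines a continuous map to $V_i$. Since $\dim B<\dim V_i$, it is $\ep$-close to a nowhere vanishing continuous map $\nu$. In the chart put $\vartheta'=\vartheta-\phi_i(\vartheta)\,\nu/|\nu|$. Then $\vartheta'\in\Gamma$ takes values in $X_0$, and concavity gives a constant $c>0$ with
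\[
G(\vartheta')\leq G(\vartheta)+\ep\,\phi_i(\vartheta)-c\,\phi_i(\vartheta)^2 .
\]
Apply these modifications for $i=1,2,\dots$ in turn, with $\ep=1/j$, to the $j$-th term of a minimizing sequence. The result $\vartheta_j'$ is again minimizing. By Claim~A we may assume $\vartheta_j'(y_j)\to z\in\mathcal C$.

Then $G(\vartheta_j'(y_j))\to m$. By the last inequality, all the values $\phi_i$ used at the parameter $y_j$ tend to $0$. So the displacements tend to $0$, and all intermediate points converge to $z$. Thus $\phi_i(z)=0$ for all $i$, a contradiction. This proves Claim~B.

\smallskip
By \eqref{eq:identity}, the point given by Claim~B satisfies $I_k^\alpha(f)+2k^2\rho(\zeta)\leq\iota_k+Ck$. So for fixed $k$, its energy and $\zeta$ remain bounded as $\alpha\to1$. Lemma~\ref{l:compact} gives a limit $(f_k,\zeta_k)$, with $C^1$-convergence of the maps. Properties (i)--(iii) pass to the limit. So does (iv), because the second variation involves only first derivatives of the map.
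\end{proof}

\section{Locating the multiplier}\label{s:multiplier}

We first fix two constants that do not depend on $H$ and $r_0$. With $C_0$ from Proposition~\ref{p:rotation}, choose $R$ such that
\begin{equation}\label{eq:R}
\tfrac12R\kappa^2\|\om_0\|^2>2C_0\vol(M).
\end{equation}
Let $\cE_*$ be the set of $\gamma\in\cE$ with $Q(\gamma|_{[0,T]})\geq\frac12\kappa T+2C_0$ for some $T\in[0,R\kappa\max|\om_0|^2]$. This set is compact, and it is disjoint from $\cE_0$ by Proposition~\ref{p:rotation}.

\begin{lemma}\label{l:unstable}
There is $t_0>0$ with the following property. Let $\gamma\in\cE_*$ and $|t|>t_0$. Then $u(y_1,y_2)=\gamma(y_1)$, as a solution of \eqref{eq:mag} on $\R^2$ with $\om=\kappa^{-1}(dy_1+t\,dy_2)$, has a test section on which \eqref{eq:hess} is negative.
\end{lemma}

\begin{proof}
Choose non-zero $a,b\in C_c^\infty(\R)$ such that $K\circ\gamma$ has a strict sign on the support of $a$. Put $v=a(y_1)b(y_2)e^{\pm y_2J}\dot\gamma(y_1)$. This is a test section, because $K=0$ on $\partial N_0$. Since $\partial_2u=0$, the only term of \eqref{eq:hess} that depends on $t$ is
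\[
-\frac t\kappa\int\Omega(v,\nabla_2v)=\mp\frac t\kappa\int K|v|^2 .
\]
So for large $|t|$, one of the two signs makes \eqref{eq:hess} negative. The same $a$, $b$ and the same threshold work for all curves near $\gamma$, and $\cE_*$ is compact.
\end{proof}

Let $Z=\{\om_0+t\,{*\om_0}\mid|t|\leq t_0\}$.

\begin{proposition}\label{p:multiplier}
For any choice of $H$ and $r_0$, the pairs $(f_k,\om_k)$ of Proposition~\ref{p:minmax} satisfy $\operatorname{dist}(\om_k,Z)\to0$, and $f_k$ is not harmonic for large $k$.
\end{proposition}

\begin{proof}
By (iii), the $\om_k$ are bounded and Corollary~\ref{c:almost} applies. Consider any subsequence with $\om_k\to\om_\infty$. We show that $\om_\infty\in Z$, and that the maps in the subsequence are not all harmonic. This implies the proposition.

\smallskip\emph{Choice of points.} For $j\in\mathbb N$ and $x\in M$, let $\ep_{k,j}(x)$ be the sum of the following three numbers:
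\begin{itemize}
\item the integral of $w_k$ over the ball $B(x,j/k)$;
\item the defect of the curve $t\mapsto f_k(\varphi_t(x))$, $|t|\leq j/k$;
\item the number $1$ if \eqref{eq:hess} is negative on some test section supported in $B(x,j/k)$, and $0$ otherwise.
\end{itemize}
For fixed $j$, the first two tend to $0$ in $L^1(M)$ by Corollary~\ref{c:almost}. By (iv), a disjoint family of balls as in the third item has at most $2g$ members. So the third number vanishes outside $2g$ balls of radius $2j/k$. Passing to a diagonal subsequence, we get $\ep_{k,j}(x)\to0$ for all $j$ and almost all $x$.

Let $M_k$ be the set of $x$ with
\[
Q(c_{x,R/k})\geq\tfrac12R\kappa^2|\om_0(x)|^2+2C_0 .
\]
By Corollary~\ref{c:almost} and \eqref{eq:R}, the integral of $Q(c_{x,R/k})$ over $M_k$ is bounded below by a positive constant for large $k$. The integrand is bounded in $L^2(M)$, because $|Q|\leq C\len$ and $E(f_k)=O(k^2)$. Hence $\vol(M_k)$ is bounded below as well.

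There is therefore a set of positive measure of points $x$ that lie in infinitely many $M_k$, satisfy $\om_0(x)\neq0$, and have $\ep_{k,j}(x)\to0$ for all $j$. Fix such a point and keep only those $k$ with $x\in M_k$.

\smallskip\emph{Blow-up.} Take conformal coordinates centred at $x$ with $\partial_i=e_i$ at $x$, and put $u_k(y)=f_k(y/k)$. These maps have locally bounded energy. They solve \eqref{eq:mag} with forms converging to the constant form $\om_\infty(x)$. By Lemma~\ref{l:compact}, a subsequence converges in $C^1_{\rm loc}$ to a solution $u:\R^2\to N_0$ of \eqref{eq:mag} with $\om=\om_\infty(x)$.

The first term of $\ep_{k,j}$ shows that $u(y)=\gamma(\kappa|\om_0(x)|y_1)$ for a unit speed curve $\gamma$. The second shows that $\gamma$ has zero defect on all compact intervals. The third shows that \eqref{eq:hess} is non-negative on the test sections of $u$. The equation for $u$ reads
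\begin{equation}\label{eq:limit}
\kappa\,\nabla_t\dot\gamma=\mu\,K\,J\dot\gamma,\qquad\mu=\frac{\langle\om_\infty(x),\om_0(x)\rangle}{|\om_0(x)|^2}.
\end{equation}
If $\gamma$ touches $\partial N_0$, then it runs along the boundary geodesic, by uniqueness for \eqref{eq:limit}. Otherwise it lies in the interior and has zero defect. In both cases it solves \eqref{eq:ode}, so $\gamma\in\cE$.

The curves $c_{x,R/k}$ converge, after reparametrization, to $\gamma|_{[0,T]}$ with $T=R\kappa|\om_0(x)|^2$. Since $x\in M_k$, we get $\gamma\in\cE_*$, and so $K\circ\gamma\not\equiv0$. Thus $u$ is not harmonic, and the $f_k$ are not all harmonic.

Comparing \eqref{eq:limit} with \eqref{eq:ode} gives $\mu=1$. That is, $\om_\infty(x)=\om_0(x)+t(x)\,{*\om_0}(x)$ for some $t(x)\in\R$. After a dilation of $\R^2$, Lemma~\ref{l:unstable} gives $|t(x)|\leq t_0$.

\smallskip\emph{Conclusion.} The meromorphic function $\sigma_{\om_\infty}/\sigma_{\om_0}$ has real part $1$ on a set of positive measure. It is therefore constant. So $t(x)$ does not depend on $x$, and $\om_\infty\in Z$.
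\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:core}]
The compact set $Z$ lies in the domain of the function $H_0$ of Lemma~\ref{l:potential}. Choose $H$ equal to $H_0$ near $Z$, and choose $r_0>t_0\|\om_0\|$. For large $k$, Proposition~\ref{p:multiplier} gives $\nabla H(\om_k)=\nabla H_0(\om_k)$ and $\nabla\rho(\zeta_k)=0$. So by (ii) and \eqref{eq:Lf}, $S\otimes L_{f_k}\cong\cO(D(\om_k))$, and $\sigma_{k\om_k}$ vanishes on $D(\om_k)$. The map $f_k$ solves \eqref{eq:mag} with $\om=k\om_k$ and is not harmonic. Its energy tends to infinity by Corollary~\ref{c:almost}.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\subsection{Coupled solutions}

\begin{proof}[Proof of Theorem~\ref{t:coupled}]
Necessity is Corollary~\ref{c:reduction}\,(i). Assume \eqref{eq:criterion}. If $N$ has no cap, apply Theorem~\ref{t:core} with $N_0=N$, and then Corollary~\ref{c:reduction}\,(ii).

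Suppose that $N$ has caps and $\deg f=0$. A family of disjoint caps has at most $\frac1{2\pi}\int_N|K|$ members. Choose a maximal family, and let $N_0$ be the complement of their interiors. It is not flat, since $\chi(N_0)<0$. It contains no cap: by maximality such a cap would touch $\partial N_0$, so its boundary would be a component of $\partial N_0$, and $N_0$ would be a disc. Attach a handle inside each removed cap, keeping the metric near $N_0$. In the resulting closed surface, $N_0$ is admissible.

A map of degree zero is homotopic to a non-surjective map \cite{E}. The chosen caps lie in a single disc, so $[f]$ contains a map $f_0$ with values in $N_0$. Theorem~\ref{t:core} gives solutions in $N_0$ that are homotopic to $f_0$. They are also solutions in the original surface $N$.
\end{proof}

\subsection{Non-zero degree}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The case $\deg f=0$ follows from Theorem~\ref{t:coupled}. If $d\neq0$, orient $N$ so that $d>0$. The class contains a harmonic map \cite[Thm.~5.1]{SU}, and $S\otimes L_f$ has a section by Riemann--Roch, as in \cite{CJSZ2}. Corollary~\ref{c:reduction}\,(ii) applies with $\om=0$.

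There remains the case where $N$ is a torus and $\deg f\neq0$. Here we adapt the constrained minimization of \cite{JZ2}. We take $N_0=N$ and note that Lemma~\ref{l:period} did not use the absence of caps. Let
\[
W=\{p\in\cH\mid H^0(S\otimes L_{f_0}\otimes\cL(p))\neq0\}.
\]
This set is closed, and it is non-empty because the bundles have degree $g-1\geq0$.

\smallskip\noindent{\bf Claim 1}: \emph{$P$ is onto.}

Take disjoint closed discs $U_1,\dots,U_{2g}$ in $M$. A non-zero harmonic form does not vanish on an open set. So we can choose inductively $\eta_j\in C_c^\infty(\operatorname{int}U_j)$ and $\phi_j\in C^\infty(U_j)$ such that the harmonic parts $p_j$ of $\eta_j^2\,d\phi_j$ form a basis of $\cH$.

Let $f_1$ be a map in the class that sends all $U_j$ to a point $y$ with $K(y)\neq0$. In normal coordinates $(u_1,u_2)$ at $y$, the form $\Omega$ has a primitive $\frac12K(y)(u_1\,du_2-u_2\,du_1)+O(|u|^2)$. For $t\in\R^{2g}$, replace $f_1$ on $U_j$ by
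\[
u=n^{-1/2}\eta_j\,(\cos n\phi_j,\ t_j\sin n\phi_j).
\]
As $n\to\infty$, the period of the new map tends to $P(f_1)+\frac12K(y)\sum_jt_jp_j$, locally uniformly in $t$. Brouwer's theorem gives the claim.

\smallskip
Identify $N$ with a quotient of $\R^2$, so that the maps in the class are the maps $f_0+w$ with $w:M\to\R^2$.

\smallskip\noindent{\bf Claim 2}: \emph{If $f=f_0+w$ with $w\in W^{1,2}$, and $\om\in\cH\setminus\{0\}$, then $K(f)\,df(\om^\sharp)$ does not vanish almost everywhere.}

Otherwise $f^*(K^2dA)=0$ almost everywhere. But approximating $w$ by smooth maps gives $\int_Mf^*(K^2dA)=\deg(f_0)\int_NK^2dA\neq0$.

\smallskip
For $\alpha>1$, the map $P$ is weakly sequentially continuous on $W^{1,2\alpha}$. By Claim~1, $E_\alpha$ therefore has a minimizer $f_\alpha$ on $P^{-1}(W)$, and $E_\alpha(f_\alpha)$ is bounded as $\alpha\to1$. Write $S\otimes L_{f_0}\otimes\cL(P(f_\alpha))\cong\cO(D_\alpha)$ with $D_\alpha$ effective. By Claim~2, $P$ is a submersion at $f_\alpha$. Hence $f_\alpha$ is critical for $E_\alpha-(\om_\alpha,P)$ for some $\om_\alpha\in\cH$, and $\om_\alpha$ is orthogonal to all curves in $W$ through $P(f_\alpha)$. By \eqref{eq:AJ}, $\sigma_{\om_\alpha}$ vanishes on $D_\alpha$.

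For fixed smooth $v:M\to\R^2$, the numbers $dE_\alpha(f_\alpha)(v)$ are bounded as $\alpha\to1$. Suppose $\|\om_\alpha\|\to\infty$ along a sequence. Divide the equation by $\|\om_\alpha\|$ and pass to a weak $W^{1,2}$-limit of the maps. The limit contradicts Claim~2, so $\om_\alpha$ is bounded.

By Lemma~\ref{l:compact} and the compactness of the symmetric products of $M$, the triples $(f_\alpha,\om_\alpha,D_\alpha)$ subconverge. The limit satisfies the hypotheses of Corollary~\ref{c:reduction}\,(ii), and its map is non-constant since it has non-zero degree.
\end{proof}

\section{Examples}\label{s:examples}

\begin{example}
Let $N$ be a hyperbolic surface of genus $2$. For every metric and spin structure on $M$, a homotopy class contains coupled solutions exactly when $2|\deg f|\leq g-1$. If instead $N$ is a non-flat torus without caps and $g\geq1$, then every class contains coupled solutions.
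\end{example}

\begin{corollary}
Let $N$ be a Riemannian manifold of any dimension that admits a totally geodesic isometric immersion of a complete plane of constant negative curvature. Then every closed spin surface of positive genus admits null-homotopic coupled Dirac-harmonic maps to $N$ of arbitrarily large energy.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:coupled} to the trivial class of maps into a closed quotient of the plane, and lift the solutions to the plane. Composition with a totally geodesic isometric immersion preserves \eqref{eq:dh}, the energy and the norm of the tension field \cite[Sec.~2]{JZ1}.
\end{proof}

This covers all hyperbolic manifolds and, more generally, all locally symmetric spaces of non-compact type. For tori and space forms it was proved in \cite{JZ1}.

\appendix
\section{Regularity and compactness}

The following lemma is the theory of \cite{SU} with an additional lower order term. For $\alpha\geq1$ and a smooth $1$-form $\om$ on a surface, the \emph{perturbed equation} is
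\[
\alpha\operatorname{tr}\nabla\big((1+|df|^2)^{\alpha-1}df\big)=K\,J\,df(\om^\sharp).
\]
It is the Euler--Lagrange equation of $E_\alpha-(\om,P)$, and for $\alpha=1$ it is \eqref{eq:mag}.

\begin{lemma}\label{l:compact}
Let $N$ be a closed surface of positive genus. For $\alpha>1$ close to $1$, weak solutions in $W^{1,2\alpha}$ of the perturbed equation are smooth. Let $f_i$ be smooth solutions with $\alpha_i\geq1$, $\alpha_i\to1$, with $\om_i\to\om$ in $C^\infty_{\rm loc}$, and with locally bounded energy. Then a subsequence converges in $C^1_{\rm loc}$ to a smooth solution of \eqref{eq:mag}.
\end{lemma}

\begin{proof}
A weak solution is continuous. The right-hand side is linear in $df$ with smooth coefficients, so the equation satisfies the growth conditions of \cite[Sec.~1.11]{Mo}. The proof of \cite[Prop.~2.3]{SU} thus gives $f\in W^{2,2}_{\rm loc}$, and then smoothness for $\alpha$ close to $1$.

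Embed $N$ isometrically into a Euclidean space. The equation then gives
\[
|\Delta f|\leq C(\alpha-1)|\nabla^2f|+C|df|^2+C|\om||df| .
\]
For $\alpha$ close to $1$, the first term can be absorbed in the interior $L^4$-estimate for $\Delta$. So a local bound on $|df_i|$ yields a local $W^{2,4}$-bound, and hence convergence in $C^1_{\rm loc}$. The limit solves \eqref{eq:mag} and is smooth by elliptic regularity.

It remains to bound $|df_i|$. Suppose that $\operatorname{dist}(x,\partial U)\,|df_i(x)|$ is unbounded on a compact coordinate disc $U$. Rescale around a maximum point by the factor $|df_i|$ at that point. The rescaled maps have locally bounded gradient, and they satisfy the same inequality with $\om_i$ scaled to zero. They subconverge to a non-constant harmonic map $\R^2\to N$ of finite energy. This map extends to a harmonic sphere \cite[Thm.~3.6]{SU}, which is a conformal branched immersion \cite[Cor.~1.7]{SU}. It lifts to a non-constant holomorphic or antiholomorphic map from the sphere to $\wN\subset\C$, which is impossible.
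\end{proof}

\end{document}
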